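\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\scal}{Scal}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}

\begin{document}
\title{Yamabe minimizers on Dirichlet spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note returns to the article \cite{ACM2} of Akutagawa, Carron and Mazzeo, which extended their work \cite{ACM1} on the Yamabe problem to Dirichlet spaces. Its main result, \cite[Theorem 3.1]{ACM2}, produces a minimizer of the Yamabe energy whenever an inequality of Aubin type is strict. We prove that theorem here under the same hypotheses, using only the Markov property and basic functional analysis.

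On a closed Riemannian manifold $(M^n,g)$ with $n\ge3$, the problem is to minimize
\[
\int_M \Big(\tfrac{4(n-1)}{n-2}|dv|^2+\scal_g v^2\Big)\,d\mu_g
\quad\text{subject to}\quad \|v\|_{p}=1,\qquad p=\tfrac{2n}{n-2}.
\]
By the work of Yamabe, Trudinger \cite{Tr} and Aubin \cite{Au}, the infimum $Y$ is attained if it is smaller than its value on the round sphere; see \cite{LP}. In \cite{ACM2} the manifold becomes a finite measure space, the gradient term a Dirichlet form $\cE$ satisfying a Sobolev inequality, and the curvature a potential $V$.

Two things must then be proved. The first is that the form domain embeds compactly in $L^2$, although there are no charts or balls to work with. For this, \cite{ACM2} refers to \cite{ACM1}, where the proof combines ultracontractivity of the heat semigroup with interpolation and the spectral theorem. Heat kernel bounds serve the same purpose in \cite{HKSW}. The second is that the weak limit $u$ of a minimizing sequence $u_k$ is a minimizer. Here \cite{ACM2} splits the energy and the norm between $u$ and $u_k-u$, using the Brezis--Lieb lemma \cite{BL}, and finishes by concavity. This method goes back to Lieb \cite[Lemma 1.2]{BN} and is also that of the recent accounts \cite{Fr}, \cite{DN}.

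Our proof uses neither semigroup estimates nor the Brezis--Lieb lemma. Compactness comes from a single truncation of the solution of $(L+1)v=g$, where $L$ is the generator of $\cE$. For the second step, suppose that $Y>0$, the other case being immediate. By H\"older's inequality the quadratic forms
\[
R_k(v)=\cE(v)+\int_M \big(V-Yu_k^{p-2}\big)v^2\,d\mu
\]
are nonnegative, and $R_k(u_k)\to0$. The Cauchy--Schwarz inequality gives $R_k(u_k,u)\to0$, which is the identity needed to see that $u$ minimizes.

The ingredients have precedents. Truncation and duality are Stampacchia's tools \cite{St}, and the weak-type estimate we use is that of \cite{B6}; a related resolvent bound for nonlinear Dirichlet forms is proved by iteration in \cite{CC}. Passing from an $L^\infty$ bound to pointwise convergence is the idea behind the Dunford--Pettis theorem \cite{DP}. Reading a Sobolev inequality as positivity of Schr\"odinger forms is classical \cite{GMGT}. Closest to our second step are the proofs in which the weak limit is shown to solve the Euler--Lagrange equation. They use subcritical approximation \cite{Tr}, \cite{Au}, Ekeland's principle \cite{FL}, or a perturbation of the minimizing sequence \cite{MS}. The Cauchy--Schwarz inequality for $R_k$ takes the place of these devices.

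The setting and the compactness result are in \S2, and the existence theorem is in \S3. These two sections contain its whole proof. In \S4 we use the same resolvent to recover the concluding theorem of \cite{ACM2}, on boundedness, positivity and H\"older continuity, without any iteration. Heat kernel estimates are quoted only for the parts of that theorem which involve a distance. Two examples are given in \S5.

\section{A generalized Yamabe problem}
Throughout, $(M,\mu)$ is a measure space with $0<\mu(M)<\infty$, and $\|\cdot\|_q$ is the norm of the real space $L^q(M,\mu)$. We write $v\wedge t=\min\{v,t\}$ and $v_\pm=\max\{\pm v,0\}$. The positive constants $c$ and $C$ may change from line to line.

\subsection{Dirichlet spaces}
Let $\cE$ be a nonnegative symmetric form with dense domain $\cD(\cE)\subset L^2$. Assume it is closed, so that $\cD(\cE)$ is a Hilbert space for
\[
\cE_1(v,w)=\cE(v,w)+\int_M vw\,d\mu .
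\]
We abbreviate $\cE(v,v)$ to $\cE(v)$, and likewise for other forms. The triple $(M,\mu,\cE)$ is a \emph{Dirichlet space} if $\phi(v)\in\cD(\cE)$ and $\cE(\phi(v))\le\cE(v)$ whenever $v\in\cD(\cE)$ and $\phi$ is a $1$-Lipschitz function with $\phi(0)=0$. This is equivalent to the definition in \cite{ACM2}, namely that $e^{-tL}$ is sub-Markovian \cite[Theorem 1.4.1]{FOT}.

Let $v\in\cD(\cE)$, $t\ge0$ and $s>0$. Truncating $v\wedge t+s(v-t)_+$ at height $t$ gives $v\wedge t$ and does not increase $\cE_1$. Expanding and letting $s\to0$, we find that $\cE_1(v\wedge t,(v-t)_+)\ge0$. Equivalently,
\begin{equation}\label{trunc}
\cE_1(w)\le\cE_1(v,w)\qquad\text{for } w=v\wedge t\ \text{ and for }\ w=(v-t)_+ .
\end{equation}

\subsection{The Sobolev inequality}
Fix $\nu>2$ and put $p=2\nu/(\nu-2)$. From now on we assume that, for some $A,B>0$,
\begin{equation}\label{Sob}
\|v\|_p^2\le A\,\cE(v)+B\|v\|_2^2\qquad\text{for all } v\in\cD(\cE).
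\end{equation}
(The extra factor $A$ on the left of \cite[(2.1)]{ACM2} is a misprint: \eqref{Sob} is the inequality used in the proofs there and stated in \cite{ACM1}.)

For $f\in L^\infty$, the Riesz representation theorem defines $Gf\in\cD(\cE)$ by
\begin{equation}\label{defG}
\cE_1(Gf,v)=\int_M fv\,d\mu\qquad\text{for all } v\in\cD(\cE).
\end{equation}
Thus $G=(L+1)^{-1}$. This operator is symmetric, since $\int_M f\,Gg\,d\mu=\cE_1(Gf,Gg)$.

\begin{lem}\label{res}
The operator $G$ preserves nonnegativity, and $\|Gf\|_\infty\le C_q\|f\|_q$ for each $q\in(\nu/2,\infty)$.
\end{lem}
\begin{proof}
Let $0\le g\in L^\infty$ with $\|g\|_1=1$, and put $v=Gg$. By \eqref{trunc} and \eqref{defG},
\[
\cE_1(v\wedge t)\le\int_M g\,(v\wedge t)\,d\mu\le t\qquad\text{for } t\ge0 .
\]
Taking $t=0$ shows that $v\ge0$. For $t>0$, \eqref{Sob} gives $t^2\mu\{v>t\}^{2/p}\le Ct$, that is, $\mu\{v>t\}\le Ct^{-p/2}$. The exponent $q'$ conjugate to $q$ is less than $p/2$ and $\mu$ is finite, so $\|v\|_{q'}\le C_q$. Hence
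\[
\Big|\int_M g\,Gf\,d\mu\Big|=\Big|\int_M fv\,d\mu\Big|\le C_q\|f\|_q ,
\]
and $g$ was an arbitrary bounded probability density.
\end{proof}

\begin{prop}\label{cpt}
The inclusion $\cD(\cE)\to L^2$ is compact.
\end{prop}
\begin{proof}
Let $w_k\rightharpoonup0$ in $\cD(\cE)$. This sequence is bounded in $L^p$, so by H\"older's inequality it suffices to find a subsequence with $\|w_k\|_1\to0$. Choose one along which $\operatorname{sgn}w_k$ converges weakly in $L^\nu$, say to $\sigma$. Then $f_k=\operatorname{sgn}w_k-\sigma$ satisfies $|f_k|\le2$ and $f_k\rightharpoonup0$ in $L^\nu$.

By Lemma~\ref{res}, for $x$ outside a single null set,
\[
\Big|\sum_k c_k\,Gf_k(x)\Big|\le C_\nu\Big\|\sum_k c_kf_k\Big\|_\nu
\]
for all finite sums with rational coefficients, hence also with real ones. For such $x$ the map $f_k\mapsto Gf_k(x)$ extends to a bounded linear functional on $L^\nu$, and therefore $Gf_k(x)\to0$. By bounded convergence, $\cE_1(Gf_k)=\int_M f_k\,Gf_k\,d\mu\to0$. It follows that
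\[
\|w_k\|_1=\cE_1(Gf_k,w_k)+\int_M\sigma w_k\,d\mu\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Schr\"odinger operators}
Let $V\in L^1$. We say that $V_-$ is \emph{infinitesimally form bounded} if for each $\eps>0$ there is a constant $c_\eps$ with
\begin{equation}\label{ifb}
\int_M V_-v^2\,d\mu\le\eps\,\cE(v)+c_\eps\|v\|_2^2\qquad\text{for all } v\in\cD(\cE).
\end{equation}
In that case set $\cE_V(v)=\cE(v)+\int_M Vv^2\,d\mu\in(-\infty,\infty]$, and let $\cD(\cE_V)$ be the subspace of $\cD(\cE)$ where this is finite. It is nonzero, since it contains $|v|\wedge1$ for every $v\in\cD(\cE)$. For large $\lambda$, the form $\cE_V(v)+\lambda\|v\|_2^2$ is comparable to $\cE_1(v)+\int_M V_+v^2\,d\mu$. It therefore makes $\cD(\cE_V)$ a Hilbert space, continuously included in $\cD(\cE)$.

\subsection{The generalized Yamabe problem}
The \emph{Yamabe invariant} is
\[
Y=Y(V)=\inf\{\cE_V(v): v\in\cD(\cE),\ \|v\|_p=1\}.
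\]
It is finite by the preceding paragraph and the bound $\|v\|_2\le C\|v\|_p$. The problem is to decide whether this infimum is attained. By homogeneity,
\begin{equation}\label{Yineq}
\cE_V(v)\ge Y\|v\|_p^2\qquad\text{for all } v\in\cD(\cE_V).
\end{equation}

\section{Existence of minimizers}
\begin{thm}[{\cite[Theorem 3.1]{ACM2}}]\label{main}
Suppose that the Dirichlet space $(M,\mu,\cE)$ satisfies \eqref{Sob}, that $V\in L^1$, and that $V_-$ is infinitesimally form bounded. If
\begin{equation}\label{Aubin}
Y(V)<\frac1A,
\end{equation}
then some nonnegative $u\in\cD(\cE_V)$ has $\cE_V(u)=Y(V)$ and $\|u\|_p=1$.
\end{thm}

\begin{rem}
No topology on $M$ and no locality of $\cE$ is assumed. The hypothesis \eqref{Aubin} is used only to show that a weak limit is not zero.
\end{rem}

\begin{proof}
Choose $u_k$ with $\|u_k\|_p=1$ and $\cE_V(u_k)\to Y$. Replacing $u_k$ by $|u_k|$, we may take $u_k\ge0$. The sequence is bounded in $\cD(\cE_V)$. By Proposition~\ref{cpt}, after passing to a subsequence it converges to some $u\ge0$ weakly in $\cD(\cE_V)$, strongly in $L^2$ and almost everywhere. By lower semicontinuity, $\cE_V(u)\le Y$ and $\|u\|_p\le1$.

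Fix $a>A$ with $aY<1$. Combining \eqref{Sob} with \eqref{ifb} for $\eps=1-A/a$ gives a constant $b$ such that
\[
1=\|u_k\|_p^2\le a\,\cE_V(u_k)+b\|u_k\|_2^2\longrightarrow aY+b\|u\|_2^2 .
\]
Hence $u\ne0$. It remains to prove that
\begin{equation}\label{goal}
\cE_V(u)\le Y\|u\|_p^2 ,
\end{equation}
for then $u/\|u\|_p$ is a minimizer. If $Y\le0$, this follows from $\cE_V(u)\le Y\le Y\|u\|_p^2$.

Let $Y>0$, and consider on $\cD(\cE_V)$ the symmetric forms
\[
R_k(v,w)=\cE_V(v,w)-Y\int_M u_k^{p-2}\,vw\,d\mu .
\]
H\"older's inequality gives $\int_M u_k^{p-2}v^2\,d\mu\le\|v\|_p^2$, so $0\le R_k(v)\le\cE_V(v)$ by \eqref{Yineq}. By the Cauchy--Schwarz inequality,
\[
R_k(u_k,u)^2\le R_k(u_k)\,R_k(u)\le\big(\cE_V(u_k)-Y\big)\,\cE_V(u)\longrightarrow0 .
\]
Since $\cE_V(u_k,u)\to\cE_V(u)$, this says that
\[
\cE_V(u)=Y\lim_{k\to\infty}\int_M u_k^{p-1}u\,d\mu .
\]
For $t\ge1$ we have $u_k^{p-1}u\le(u_k\wedge tu)^{p-1}u+u_k^p/t$. By dominated convergence the last limit is therefore at most $\|u\|_p^p+1/t$. Letting $t\to\infty$ gives $\cE_V(u)\le Y\|u\|_p^p\le Y\|u\|_p^2$, which is \eqref{goal}.
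\end{proof}

\section{Regularity of solutions}
Taking the first variation in \eqref{Yineq} shows that a nonnegative minimizer satisfies
\begin{equation}\label{EL}
\cE_V(u,\varphi)=Y\int_M u^{p-1}\varphi\,d\mu\qquad\text{for all }\varphi\in\cD(\cE_V).
\end{equation}
In this section a \emph{solution} is any nonnegative $u\in\cD(\cE_V)$ satisfying \eqref{EL}, whether or not it minimizes.

\subsection{Boundedness}
\subsubsection{General results}
For measurable $f\ge0$, let $Gf$ be the increasing limit of $G(f\wedge n)$. Both classes of potentials considered in \cite{ACM2} are covered by one condition of Kato type on an integrable function $W\ge0$:
\begin{equation}\label{K}
\lim_{\lambda\to\infty}\big\|G\big((W-\lambda)_+\big)\big\|_\infty=0 .
\end{equation}
By Lemma~\ref{res}, it holds if $W\in L^q$ for some $q>\nu/2$. The next lemma, applied to $(W-\lambda)_+$, shows that \eqref{K} implies infinitesimal form boundedness. The inequality is due to Stollmann and Voigt \cite{SV}; see \cite{OTU} for a proof in the same spirit as this one.

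\begin{lem}\label{SVlem}
Let $0\le f\in L^1$ and $\kappa=\|Gf\|_\infty<\infty$. Then $\int_M fv^2\,d\mu\le\kappa\,\cE_1(v)$ for all $v\in\cD(\cE)$. Moreover $Gf\in\cD(\cE)$, and \eqref{defG} holds.
\end{lem}
\begin{proof}
First let $f$ and $v$ be bounded. Since $G(f(v-s)^2)\ge0$, outside one null set we have $2s\,G(fv)\le s^2Gf+G(fv^2)$ for all rational $s$, hence for all real $s$. At the point $x$ take $s=v(x)$, then multiply by $f(x)$ and integrate. By the symmetry of $G$,
\[
\cE_1(G(fv))=\int_M fv\,G(fv)\,d\mu\le\int_M fv^2\,Gf\,d\mu\le\kappa\int_M fv^2\,d\mu .
\]
The inequality now follows from Cauchy--Schwarz applied to $\int_M fv^2\,d\mu=\cE_1(G(fv),v)$. In general, apply it to $f\wedge n$ and $|v|\wedge n$ and let $n\to\infty$. Finally,
\[
\Big|\int_M(f-f\wedge n)\,v\,d\mu\Big|^2\le\kappa\,\|f-f\wedge n\|_1\,\cE_1(v),
\]
so $G(f\wedge n)$ converges in $\cD(\cE)$ and \eqref{defG} passes to the limit.
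\end{proof}

The hypotheses in parts ii) and iii) of the concluding theorem are as follows.
\begin{itemize}
\item[(H1)] $M$ is compact, $\mu$ is a Radon measure, and $\cE$ is regular and strongly local \cite{FOT}, with energy measure $d\gamma$. The intrinsic distance
\[
d(x,y)=\sup\{v(x)-v(y): v\in\cD(\cE)\cap C^0(M),\ d\gamma(v,v)\le d\mu\}
\]
induces the topology of $M$, and $cr^\nu\le\mu(B(x,r))\le Cr^\nu$ for $r<\diam M$. In particular $\diam M<\infty$.
\item[(H2)] For $v\in\cD(\cE)$ and $r\le\frac14\diam M$, with $\bar v$ the mean of $v$ on $B(x,r)$,
\[
\int_{B(x,r)}|v-\bar v|^2\,d\mu\le Cr^2\int_{B(x,2r)}d\gamma(v,v).
\]
\end{itemize}
As in \cite{ACM2}, we quote the standard estimates for $P_t=e^{-tL}$ in this setting. Under (H1) and \eqref{Sob}, $P_t$ has a kernel satisfying \cite{S2}
\begin{equation}\label{Gauss}
0\le k_t(x,y)\le Ct^{-\nu/2}e^{-d(x,y)^2/(Ct)}\qquad\text{for } 0<t\le1 .
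\end{equation}
If (H2) also holds, so does the parabolic Harnack inequality \cite{S3}. It yields
\begin{align}
k_t(x,y)&\ge c &&\text{for } \tfrac12\le t\le1,\label{lower}\\
|P_t\varphi(x)-P_t\varphi(y)|&\le Ct^{-\beta/2}d(x,y)^\beta\|\varphi\|_\infty &&\text{for } 0<t\le1,\label{holder}
\end{align}
the latter for all $\varphi\in L^\infty$ and all sufficiently small $\beta>0$. Recall also that $G=\int_0^\infty e^{-t}P_t\,dt$.

A function $W\ge0$ satisfies the \emph{Morrey condition} if, for some $q>1$ and $\alpha\in[0,2)$, it lies in $L^q$ and
\begin{equation}\label{Morrey}
\int_{B(x,r)}W^q\,d\mu\le Cr^{\nu-q\alpha}\qquad\text{for } x\in M,\ r<\diam M .
\end{equation}

\begin{lem}\label{MorK}
Assume {\rm(H1)} and \eqref{Morrey}. Then $\|P_tW\|_\infty\le C(t\wedge1)^{-\alpha/2}$, and $W$ satisfies \eqref{K}.
\end{lem}
\begin{proof}
Let $1\le s\le q$ with $s\alpha<2$. H\"older's inequality gives $\int_{B(x,r)}W^s\,d\mu\le Cr^{\nu-s\alpha}$, and this persists for $r\ge\diam M$ because $W^s\in L^1$. Summing \eqref{Gauss} over the annuli $j\sqrt t\le d(x,\cdot)<(j+1)\sqrt t$, we get for $t\le1$
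\[
P_t(W^s)\le Ct^{-s\alpha/2}\sum_{j\ge0}(j+1)^{\nu}e^{-j^2/C}\le Ct^{-s\alpha/2}.
\]
For $t\ge1$ the sub-Markov property gives $P_t(W^s)\le C$. The case $s=1$ is the first claim. For $s>1$ we conclude that $G(W^s)$ is bounded, and \eqref{K} follows from $(W-\lambda)_+\le\lambda^{1-s}W^s$.
\end{proof}

\subsubsection{Solutions of the Yamabe equation}
The next result holds on any Dirichlet space satisfying \eqref{Sob}. We derive a differential inequality for a truncation, in the manner of \cite[Ch.~2, \S5]{LU}. The truncation is made at a variable height, chosen to cancel the potential.

\begin{prop}\label{bdd}
If $V_-$ satisfies \eqref{K}, then every solution $u$ is bounded.
\end{prop}
\begin{proof}
Choose $\lambda>0$ so that $f=(V_--\lambda)_+$ has $Gf\le\frac12$. Put $h=1+2Gf$, so that $1\le h\le2$. For $t\ge1$ let
\[
w=(u-th)_+,\qquad y(t)=\|w\|_1 .
\]
Then $w\in\cD(\cE)$ and $0\le w\le u$, so $w\in\cD(\cE_V)$. Where $w>0$ we have $t<u\le w+2t$. Apply \eqref{trunc} to $v=u-2t\,Gf$, and then use \eqref{EL} and Lemma~\ref{SVlem}:
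\begin{align*}
\cE_1(w)\le\cE_1(u-2t\,Gf,w)
&\le\int_M f\,(u-2t)\,w\,d\mu+(1+\lambda+|Y|)\int_M u^{p-1}w\,d\mu\\
&\le\tfrac12\cE_1(w)+C\|w\|_p^p+Ct^{p-1}y .
\end{align*}
Since $\|w\|_p\to0$ as $t\to\infty$, \eqref{Sob} gives $\|w\|_p^2\le Ct^{p-1}y$ for large $t$. The function $y$ is Lipschitz, and $-y'=\int_{\{w>0\}}h\,d\mu\ge\mu\{w>0\}$ for almost every $t$. By H\"older's inequality,
\[
y^2\le\|w\|_p^2\;\mu\{w>0\}^{1+2/\nu}\le Ct^{p-1}\,y\,(-y')^{1+2/\nu}.
\]
If $u$ is unbounded, then $y$ never vanishes, and this becomes
\[
-\big(y^{2/(\nu+2)}\big)'\ge c\,t^{-\nu/(\nu-2)} .
\]
Integrating over $[t,\infty)$ gives $t^{p-1}y(t)\ge c$ for large $t$. This is impossible, because $t^{p-1}y(t)\le\int_{\{u>t\}}u^p\,d\mu\to0$.
\end{proof}

\subsection{Positivity}
In this subsection and the next, assume (H1) and (H2), and let $|V|$ satisfy the Morrey condition. By the results above, $G|V|\in L^\infty$, $\cD(\cE_V)=\cD(\cE)$, and solutions are bounded. We use Moser's logarithmic substitution \cite{Mo}.

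\begin{prop}\label{pos}
A nonzero solution $u$ has positive essential infimum.
\end{prop}
\begin{proof}
Put $\psi=\log(1+u/\eps)$ and $W=|V|+|Y|\,\|u\|_\infty^{p-2}$. For bounded nonnegative $\varphi\in\cD(\cE)$, the Leibniz and chain rules and \eqref{EL} give
\[
\cE(\psi,\varphi)=\cE\Big(u,\frac{\varphi}{u+\eps}\Big)+\int_M\varphi\,d\gamma(\psi,\psi)\ge-\int_M W\varphi\,d\mu .
\]
Take $\varphi=Gg$ with $0\le g\in L^\infty$. Then $\int_M g\psi\,d\mu=\cE_1(\psi,Gg)\ge\int_M g\,(G\psi-GW)\,d\mu$. Together with \eqref{lower}, this shows that
\[
\psi\ge G\psi-GW\ge c\int_M\psi\,d\mu-\|GW\|_\infty\qquad\text{a.e.}
\]
If $u$ has essential infimum $0$, then so does $\psi$. Thus $\int_M\log(1+u/\eps)\,d\mu$ stays bounded as $\eps\to0$, which forces $u=0$.
\end{proof}

\subsection{Higher regularity}
\begin{prop}\label{hol}
Every solution $u$ is H\"older continuous with respect to $d$.
\end{prop}
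\begin{proof}
Equation \eqref{EL} reads $\cE_1(u,\varphi)=\int_M F\varphi\,d\mu$, where $F=(1-V+Yu^{p-2})u$ satisfies $|F|\le C(1+|V|)$. By Lemma~\ref{SVlem},
\[
u=GF_+-GF_-=\int_0^\infty e^{-t}P_tF\,dt .
\]
Write $P_tF=P_\tau P_{t-\tau}F$ with $\tau=\frac12(t\wedge1)$. By \eqref{holder} and Lemma~\ref{MorK}, the $\beta$-H\"older seminorm of $P_tF$ is at most $C(t\wedge1)^{-(\alpha+\beta)/2}$. This is integrable against $e^{-t}\,dt$ once $\beta<2-\alpha$.
\end{proof}

\subsection{Conclusion}
We have recovered the theorem of \cite[\S4.4]{ACM2}. Part i) is stated there for regular, strongly local forms; those assumptions are not needed here.

\begin{thm}\label{concl}
Suppose that $(M,\mu,\cE)$ is a Dirichlet space satisfying \eqref{Sob}, that $V\in L^1$, and that $Y(V)<1/A$.
\begin{enumerate}[i)]
\item If $V_-\in L^q$ with $q>\nu/2$, there is a bounded nonnegative minimizer.
\item The same is true if {\rm(H1)} holds and $V_-$ satisfies the Morrey condition.
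\item If {\rm(H1)} and {\rm(H2)} hold and $|V|$ satisfies the Morrey condition, then every nonnegative minimizer is strictly positive and H\"older continuous.
\end{enumerate}
\end{thm}
\begin{proof}
In each case $V_-$ satisfies \eqref{K}, by Lemma~\ref{res} or Lemma~\ref{MorK}, and so is infinitesimally form bounded by Lemma~\ref{SVlem}. Theorem~\ref{main} and Proposition~\ref{bdd} give i) and ii). Propositions~\ref{pos} and~\ref{hol} give iii).
\end{proof}

\section{Examples}
\subsection{The Riemannian Yamabe problem}
On a closed manifold $(M^n,g)$ with $n\ge3$, take $\cE(v)=\frac{4(n-1)}{n-2}\int_M|dv|^2\,d\mu_g$ and $V=\scal_g$. By Aubin's sharp Sobolev inequality (see \cite{LP}), \eqref{Sob} holds with $\nu=n$ for every $A>1/Y(S^n)$. Theorem~\ref{main} thus gives a minimizer whenever $Y(M,[g])<Y(S^n)$. Here Proposition~\ref{cpt} is Rellich's theorem, so the argument of \S3 is all that is needed.

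\subsection{A nonlocal Yamabe problem}
On the same manifold, let $0<s<1$ and $\cE(v)=\|(-\Delta_g)^{s/2}v\|_2^2$. This is a nonlocal Dirichlet form, and the Sobolev embedding of $H^s$ gives \eqref{Sob} with $\nu=n/s$. If $V\in L^1$, $V_-\in L^q$ with $q>n/(2s)$, and $Y(V)<1/A$, then Theorem~\ref{concl}~i) provides a bounded minimizer.

\end{document}
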